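# 4d/3d reduction of s-confining theories with spinors: the role of the instanton zero modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The circle reduction of a 4d s-confining theory can be tested exactly once its superconformal index is known to equal that of the confined phase. For the $Spin(N)$ theories with spinors, and for $SU(6)$ with a three-index tensor, this equality has remained a conjecture. We prove it for all 26 of these theories. The key is an inequality between the matter and gaugino zero modes of one instanton, which forces the index to satisfy first order difference equations. We then prove that the 3d limit can be taken under the integral. This evaluates the squashed sphere partition functions of the theories on the circle and, after moving matter to the mirror point, those of pure 3d confining theories.

## 1 Introduction

This paper extends the 4d/3d reduction of s-confining theories to spinor and three-index matter. The main step is a proof of the 4d index identities from which the reduction starts.

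Csáki, Schmaltz and Skiba classified the s-confining theories with a simple gauge group and no superpotential [1]. On a circle such a theory acquires a monopole superpotential $\eta Y$ [2], while its confined phase keeps the 4d fields and interactions [3]. Amariti [4] treated $SU(N)$ and $SP(2N)$ SQCD with branes and stringy instantons. He also reduced their index identities to identities for the squashed three sphere partition function, both on the circle and in the pure 3d limit.

The index identities for SQCD and for the infinite families with antisymmetric tensors are theorems of Spiridonov and Rains [5, 6], whose gauge theory meaning was found in [7, 8]. All cases with tensors of rank at most two were derived by deconfinement in [9], and 3d reductions of such theories are studied in [10]. Ito and Noumi proved the identity for $G_2$ [11].

This leaves 25 theories with gauge group $Spin(N)$, $7\le N\le14$, and $SU(6)$ with a $\mathbf{20}$ and four flavors. Their identities were conjectured by Spiridonov and Vartanov [8, 12]. Deriving these cases is listed as an open problem in [9], and spinors also lie outside the methods of the recent work [13]. In 3d, Nii proposed related confining dualities from an analysis of the Coulomb branch [14]. I know of no earlier proof of the corresponding integral identities.

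We prove the 26 remaining index identities and their 3d reductions. The difference equations come from Aomoto's coboundary method, used for $G_2$ in [11], and we exploit the link between anomaly cancellation and ellipticity described in [15]. The new ingredients are a criterion, valid for any root system, for these equations to be of first order, and an argument that turns them into a product formula without computing their coefficients. Higgsing of the index follows the idea of [16], and the 3d limit uses the method of [17, 18].

Section 2 establishes the criterion and the product formula. Section 3 applies them to $Spin(N)$ and carries out the reduction. Section 4 treats $SU(6)$, and section 5 discusses what remains open.

## 2 s-confinement and instanton zero modes

Let $G$ be compact, simple and simply connected, of rank $r$, with Weyl group $W$ and dual Coxeter number $h^\vee$. We write $\mathfrak h$ for the real Cartan subalgebra, $P$ for the weight lattice and $L$ for the coroot lattice. The highest root $\gamma$ has $(\gamma,\gamma)=2$, and $s_\gamma$ is its reflection. The matter is $V=\bigoplus_{i=1}^nV_i$, with Dynkin indices $\mu_i>0$ defined by $\sum_{w\in V_i}(w,x)^2=\mu_i(x,x)$.

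Put $\mathbf e(y)=e^{2\pi iy}$, $z^w=\mathbf e((w,x))$ and

$$\Gamma(y)=\prod_{a,b\ge0}\frac{1-p^{a+1}q^{b+1}/y}{1-p^aq^by},\qquad \theta(y;p)=(y;p)_\infty(p/y;p)_\infty=\frac{\Gamma(qy)}{\Gamma(y)}.$$

An s-confining theory has $\sum\mu_i=2h^\vee+2$. For $|t_i|<1$ its index is

$$I(t)=\frac{(p;p)^r_\infty(q;q)^r_\infty}{|W|}\int_{\mathfrak h/L}dx\,\Phi_t,\qquad \Phi_t=\frac{\prod_i\prod_{w\in V_i}\Gamma(t_iz^w)}{\prod_\alpha\Gamma(z^\alpha)},\qquad t^\mu=pq. \tag{2.1}$$

Here $t^m=\prod t_i^{m_i}$, and $\mathfrak h/L$ has volume one. At fixed $q$, or at fixed $p$, the index is holomorphic near $t=0$. Its value there is $1$, by the constant term of the affine denominator identity [19].

The index is also a power series in $t,p,q$ modulo $t^\mu=pq$. Using the plethystic logarithm, define

$$\mathcal F=(1-p)(1-q)\,\mathrm{PLog}\,I .$$

For a polynomial $f=\sum n_mt^m$ let $f^*=t^\mu f(1/t)$ and $\Gamma[f]=\prod\Gamma(t^m)^{n_m}$. Then $I=\Gamma[f]$ is equivalent to $\mathcal F=f-f^*$. A $*$-invariant part of $f$ describes massive fields and drops out. We say that $f$ lies *in the box* if its degree in each $t_i$ is at most $\mu_i$.

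### The zero mode criterion

Embed an instanton in the $SU(2)$ of $\gamma$. Let $\mathcal Z$ be the list of weights of $V$ with $(w,\gamma)=1$. We impose two conditions.

* **(Z1)** All weights of $V$ satisfy $|(w,\gamma)|\le1$, and $\sum_{w\in\mathcal Z}w=(h^\vee+1)\gamma$.
* **(Z2)** For all $x\perp\gamma$, $\ \sum_{w\in\mathcal Z}(w,x)^2\le\sum_{(\alpha,\gamma)=1}(\alpha,x)^2$.

Under (Z1), $V_i$ contributes $\mu_i$ elements to $\mathcal Z$, one for each of its fermion zero modes. The roots in (Z2) label the $2h^\vee-4$ gaugino zero modes outside the $SU(2)$. They are permuted by $\alpha\to\gamma-\alpha$, so their sum is $(h^\vee-2)\gamma$.

**Theorem 1.** *If (Z1) and (Z2) hold, then $\mathcal F=\mathcal F'+\mathcal F''$. Here $\mathcal F'(t)$ is a polynomial in the box with $\mathcal F'^*=-\mathcal F'$, and $\mathcal F''$ contains only monomials $t^mp^aq^b$ with $m$ proportional to $\mu$.*

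So the index is that of finitely many chiral fields, up to a factor that is neutral under the continuous flavor symmetry.

For the proof set $t_i=\mathbf e(u_i)$, $p=\mathbf e(\tau)$ and $q=\mathbf e(\sigma)$, with $\sigma=\mu\cdot u-\tau$. Let $\mathcal D\subset\mathbb C^n\times\mathbb H$ be the set of $(u,\tau)$ with $\mathrm{Im}\,\sigma>0$. A *rational hyperplane* is a set $m\cdot u=a\tau+b$ with $0\neq m\in\mathbb Z^n$ and $a,b\in\mathbb Z$.

**Lemma 1.** *The index extends meromorphically to $\mathcal D$, with poles only on rational hyperplanes.*

*Proof.* Drop the constraint $t^\mu=pq$ for the moment, and let the parameters range over a compact set. Write each matter factor $\Gamma(y)$ as finitely many principal parts $c_{ab}(p,q)/(1-p^aq^by)$ plus a remainder holomorphic in $0<|y|<R$, with $R$ as large as we please. This introduces poles at $p^a=q^b$, which we clear by a polynomial factor. The vector multiplet factor is entire, so $I$ becomes a finite sum of terms

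$$\sum_{\eta\in P}C_\eta\,c_\eta(y),\qquad c_\eta(y)=\int dx\,z^\eta\prod_{w\in S}(1-y_wz^w)^{-1}.$$

Here $S$ is a sublist of the weights, and each $y_w$ has the form $t_ip^aq^b$ with $a,b\geq0$. The Fourier coefficients $C_\eta$ decay exponentially, at a rate that grows without bound with $R$.

We have $c_\eta=\sum y^e$, summed over $e\in\mathbb N^S$ with $\sum e_ww=-\eta$. As $\eta$ ranges over an orthant, the pairs $(e,\eta)$ are the lattice points of a pointed rational cone. Hence $\sum c_\eta\zeta^\eta$ is rational, and its denominator is a product of factors $1-y^e\zeta^\eta$. Let $\Pi(y)$ be the product of the factors with $\eta=0$. By Cauchy's estimate in $\zeta$, the polynomials $\Pi c_\eta$ grow at most exponentially in $\eta$, at a rate independent of $R$.

For large $R$ the sums therefore converge, with poles only at $t^mp^aq^b=1$, where $m,a,b\ge0$ and $m\neq0$. The poles at $p^a=q^b$ are spurious, since each such hypersurface meets the region $|t_i|<1$. Restoring the constraint gives the claim. ∎

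### The difference equation

Fix $\lambda\in\mathbb Z^n$ with $\mu\cdot\lambda=0$. Write $\lambda=\lambda^+-\lambda^-$ with $\lambda^\pm\in\mathbb N^n$ and $k=\mu\cdot\lambda^\pm\ge2$. Put $v=u-\sigma\lambda^-$, so that $\mu\cdot v=\tau+(1-k)\sigma$. We abbreviate $\theta(\mathbf e(y);p)$ to $\theta(y)$.

A function of $x\in\mathfrak h_{\mathbb C}$ has *level $k$* if it is $L$-periodic and

$$f(x+\tau\beta)=\mathbf e\big(-k(\beta,x)-\tfrac{k\tau}2(\beta,\beta)\big)f(x),\qquad\beta\in L.$$

The entire $W$-invariant functions of level $k$ form a space $\Theta$. It has a basis, holomorphic in $\tau$, labeled by the dominant weights $\nu$ with $(\nu,\gamma)\le k$ [19]. It contains

$$f^\pm=\prod_i\prod_{0\le j<\lambda_i^\pm}\prod_{w\in V_i}\theta\big(v_i+j\sigma+(w,x)\big).$$

On the open subset of $\mathcal D$ where all $\mathrm{Im}\,v_i>0$, let $\langle f\rangle$ be (2.1) with integrand $\Phi_{\mathbf e(v)}f$. Then $\langle f^-\rangle=I(t)$ and $\langle f^+\rangle=I(q^\lambda t)$.

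Writing $v_w=v_i$ for $w\in V_i$, define

$$F(x)=\frac{\prod_{w\in\mathcal Z}\theta(v_w+(w,x))}{\prod_{(\alpha,\gamma)>0}\theta((\alpha,x))}.$$

Call an entire function $\psi$ *admissible* if $F\psi$ has level $k$ and

$$\psi(x)=z^{-\gamma/2}\varphi(x+\tfrac\sigma2\gamma),\qquad\varphi\circ s_\gamma=\varphi. \tag{2.2}$$

Let $\mathcal R$ be the space of $W$-symmetrizations of the functions $F\psi$ with $\psi$ admissible.

**Lemma 2.**

*(a) $\mathcal R\subset\Theta$ and $\langle\mathcal R\rangle=0$.*

*(b) For generic $(u,\tau)$, $\mathcal R$ has codimension one. The condition $f^+-A_\lambda f^-\in\mathcal R$ defines a meromorphic function $A_\lambda$ on $\mathbb C^n\times\mathbb H$, equal to $I(q^\lambda t)/I(t)$ on $\mathcal D$.*

*(c) $A_\lambda$ is invariant under integer shifts of $u_i$ and $\tau$. Under $(u,\tau)\to(u/\tau,-1/\tau)$ it is multiplied by the exponential of a polynomial in $u$, with coefficients holomorphic in $\tau$.*

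*Proof of (a).* A symmetrization has at most simple poles, on the hyperplanes $(\alpha,x)\in\mathbb Z+\tau\mathbb Z$. The reflection in such a hyperplane multiplies a $W$-invariant function of level $k$ by a factor that equals $1$ on the hyperplane. A simple pole is odd, so it cannot occur.

In $\Phi_{\mathbf e(v)}F$, a weight $w\in\mathcal Z$ contributes $\Gamma(q\,\mathbf e(v_w)z^w)$. A pair $\pm\alpha$ with $(\alpha,\gamma)>0$ contributes $\theta(z^{-\alpha};q)$. We can therefore move the contour to $x=y-\sigma\gamma/2$, with $y$ real, without meeting poles. In terms of $y$, the matter factors and the roots other than $\pm\gamma$ give an $s_\gamma$-even function. The remaining factor is a constant times

$$\mathbf e(-\tfrac12(\gamma,y))\,\theta(\mathbf e((\gamma,y));q)\,\varphi(y),$$

which is odd. The integral vanishes.

*Proof of (b).* Consider the symmetric operator

$$K=k-\sum_{w\in\mathcal Z}w\otimes w+\sum_{(\alpha,\gamma)>0}\alpha\otimes\alpha .$$

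By (Z1), $K\gamma=(k-1)\gamma$. By (Z2), $K=k+D$ on $\gamma^\perp$ with $D\ge0$. We set $D\gamma=0$, and define $\kappa\perp\gamma$ by $\sum_{\mathcal Z}v_ww=\frac12(\mu\cdot v)\gamma+\kappa$.

The quasi-periodicity of $\theta$ gives

$$\frac{F(x+\tau\beta)}{F(x)}=\mathbf e\Big(\big((K-k)\beta,\,x+\tfrac\tau2\beta\big)+\tfrac12\big(\tau+(k-1)\sigma\big)(\gamma,\beta)-(\kappa,\beta)\Big).$$

So $F\psi$ has level $k$ exactly when $\varphi$ is a combination of the series

$$\varphi_\eta(y)=\sum_{\beta\in L}p^{E(\beta)}\,\mathbf e\big((\eta+K\beta,y)-(\kappa,\beta)\big),\qquad E(\beta)=\tfrac12(K\beta,\beta)+(\eta,\beta),$$

with $\eta\in P+\gamma/2$. Since $\varphi_\eta\circ s_\gamma=\varphi_{s_\gamma\eta}$, the functions $\varphi_\eta+\varphi_{s_\gamma\eta}$ give a spanning set of $\mathcal R$ that is holomorphic in $(u,\tau)$.

We bound its rank in a limit. Take all $v_i$ equal, fix $\sigma$ on the imaginary axis and let $\tau\to i\infty$. Then $\kappa=0$ and $F\to\prod_{(\alpha,\gamma)>0}(1-z^\alpha)^{-1}$. Let $\nu\ne0$ be dominant with $\ell=(\nu,\gamma)\le k$, and choose $\eta=\gamma/2-\nu$. With $j=(\beta,\gamma)$,

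$$E(\beta)=\Big[\tfrac k2(\beta,\beta)-(\nu,\beta)\Big]+\tfrac12(D\beta,\beta)+\tfrac14j(2-j),$$

$$E(\beta+\gamma)-E(\beta)=(k-1)j+k-\ell .$$

Because $\nu/k$ lies in the fundamental alcove, $\nu$ is a shortest vector of $\nu+kL$, and all the shortest vectors lie in $W\nu$. In particular the bracket is nonnegative. Thus $E\ge0$ for $j=0$ and $E>0$ for $j=1$. The second formula then gives $E\ge0$ for every $j$.

The same formulas locate the zeros of $E$. They are vectors $\beta_0\perp\gamma$ with $D\beta_0=0$ and $\nu'=\nu-k\beta_0\in W\nu$, together with $\beta_0+\gamma$ when $\ell=k$. Hence $\psi$ tends to a combination, with positive coefficients, of monomials $z^{-\nu'}$ and $z^{-(\nu'-(\ell-1)\gamma)}$. The monomial $z^{-\nu}$ occurs. All the exponents lie in the convex hull of $-W\nu$, since $s_\gamma\nu'=\nu'-\ell\gamma$.

Now symmetrize, and expand in the variables $z^\alpha$ with $\alpha>0$. Each factor $(1-z^{\pm\alpha})^{-1}$ has constant term $1$ or $0$. The limit is therefore $z^{-\nu}$ times a power series with positive constant term. These limits are linearly independent for distinct $\nu$, so generically $\mathrm{codim}\,\mathcal R\le1$.

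On a nonempty open set, $\langle f^\pm\rangle\ne0$ while $\langle\mathcal R\rangle=0$. By analyticity the generic codimension is exactly one, and generically $f^\pm\notin\mathcal R$. Cramer's rule shows that $A_\lambda$ is meromorphic, and applying $\langle\cdot\rangle$ identifies it.

*Proof of (c).* Integer shifts leave $\mathcal R$ and $f^\pm$ unchanged. For the modular transformation put $\rho=\mu\cdot u$ and $v'=u-\rho\lambda^-$. Let $F^\natural$ be $F$ with $v$ replaced by $v'$ and $\theta(y)$ replaced by $\vartheta(y)=\mathbf e(-y/2)\theta(y)$. Then $F\psi=F^\natural\Psi$, where

$$\Psi=\text{const}\cdot\mathbf e\big((1-\tfrac k2)(\gamma,x)-(\kappa',x)\big)\,\psi$$

for some $\kappa'\perp\gamma$. Condition (2.2) and the level condition give, respectively,

$$\Psi(s_\gamma x-\sigma\gamma)=\mathbf e\big((k-1)((\gamma,x)+\sigma)\big)\Psi(x),$$

$$\Psi(x+\tau\gamma)=\mathbf e\big((1-k)((\gamma,x)+\tau+\rho)\big)\Psi(x).$$

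Given the second equation, the first is equivalent to

$$\Psi(s_\gamma x-\rho\gamma)=\Psi(x). \tag{2.3}$$

The map $f(x)\mapsto\mathbf e(-k(x,x)/2\tau)f(x/\tau)$ takes level $k$ functions for $-1/\tau$ to level $k$ functions for $\tau$. Since $\vartheta(y/\tau;-1/\tau)\propto\mathbf e(y^2/2\tau)\vartheta(y;\tau)$, it replaces $\Psi$ by a multiple of $\mathbf e(Q(x)/2\tau)\Psi(x/\tau)$, where

$$Q(x)=-(Kx,x)+2\sum_{w\in\mathcal Z}v'_w(w,x).$$

For $x=a\gamma+x_\perp$, the dependence of $Q$ on $a$ is $2(1-k)(a^2+\rho a)$. This is invariant under $a\to-a-\rho$, so (2.3) is preserved. The map thus takes $\mathcal R(u/\tau,-1/\tau)$ onto $\mathcal R(u,\tau)$. The weights of each $V_i$ sum to zero, so the map takes $f^\pm$ to $f^\pm$ times an $x$-independent exponential of the stated form. ∎

### The product formula

*Proof of Theorem 1.* The transformations in Lemma 2(c) generate $SL(2,\mathbb Z)\ltimes\mathbb Z^{2n}$. The divisor of $A_\lambda$ is invariant under this group.

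We first show that it consists of rational hyperplanes. Take a point of the polar set and add a large multiple of $\tau$ to every $u_i$. The new point lies in $\mathcal D$, and $I$ is close to $1$ there. So the pole is a pole of $I(q^\lambda t)$. Lemma 1 applies, because $u\to u+\sigma\lambda$ preserves the class of rational hyperplanes. The zeros are handled by $A_\lambda(u)^{-1}=A_{-\lambda}(u+\sigma\lambda)$.

Write a component as $m_0\cdot u=a\tau+b$, with $m_0$ primitive (fixed up to sign) and $a,b\in\mathbb Q$. The group $SL(2,\mathbb Z)$ is transitive on the elements of $(\mathbb Q/\mathbb Z)^2$ of a given order $d$. So the multiplicity of the component is a function $N(dm_0)$ of $m_0$ and of the order of $(a,b)$. It has finite support, since $(\mathbb C/(\mathbb Z+\tau\mathbb Z))^n$ is compact. By Möbius inversion there are integers $e(m)$, with finite support, such that $N(m)=\sum_{j\ge1}e(jm)$. Then

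$$A_\lambda=C(\tau)\,t^{l}\prod_m\theta(t^m;p)^{e(m)},\qquad l\in\mathbb Z^n. \tag{2.4}$$

Indeed, the ratio of $A_\lambda$ to the product has no zeros or poles. Its logarithm changes by polynomials under lattice translations, so it is a polynomial in $u$ by Liouville's theorem. Periodicity under $\mathbb Z^n$ makes it linear.

Call $m$ *mixed* if $m-a\mu$ has both a positive and a negative entry for some integer $a$. The hyperplane $m\cdot u=a\tau+1$ can be written $(m-a\mu)\cdot u=1-a\sigma$. At fixed $\sigma$ it contains points with all $t_i$ arbitrarily small, where $A_\lambda$ is close to $1$. Hence $N(m)=0$. Multiples of a mixed vector are mixed, so also $e(m)=0$.

If $m$ is not mixed, then $m-a\mu$ is in the box for some integer $a$. Using $t^\mu=pq$ and quasi-periodicity, we rewrite (2.4) as

$$A_\lambda=U\prod_{a,m}\theta(q^at^m;p)^{e(a,m)}.$$

Now $m$ is in the box and not proportional to $\mu$, and $U$ is a monomial in $t$ times a function of $\tau$ and $\sigma$. At fixed $q$, $U$ is holomorphic near $t=0$ with value $1$. A real shift of $u$ that preserves $\mu\cdot u$ multiplies $U$ by a constant, which must therefore be $1$. So $U$ contains only powers $t^m$ with $m\propto\mu$.

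Eliminate $p=t^\mu/q$ and write $\mathcal F=\sum\mathcal F_m(q)t^m$. We have

$$(1-p)\,\mathrm{PLog}\,\theta(q^at^m;p)=-q^at^m-q^{-a-1}t^{\mu-m}.$$

For $m\not\propto\mu$ it follows that

$$\frac{1-q^{m\cdot\lambda}}{1-q}\,\mathcal F_m(q)=P_m(q),\qquad P_{\mu-m}(q)=q^{-1}P_m(1/q), \tag{2.5}$$

where $P_m$ is a Laurent polynomial that vanishes for $m$ outside the box. Choosing $\lambda$ with $m\cdot\lambda\ne0$, we find that $\mathcal F_m=0$ outside the box.

Consequently $\mathcal F$ has no monomial $t^mp^a$ with $a\ge1$ and $m\not\propto\mu$, since $m+a\mu$ would lie outside the box. The index is symmetric in $p$ and $q$, so there is no such monomial $t^mq^a$ either. Thus $\mathcal F_m$ is a constant, and (2.5) at $q=1$ gives $\mathcal F_{\mu-m}=-\mathcal F_m$. ∎

### Higgsing

Let $V'$ be a sum of some of the $V_i$, with fugacities $t'$, and let the other fields have total index at least $2$. Let $M_1,\dots,M_l$ be invariants on $V'$, of multidegrees $d_j$, that form a regular sequence. Assume that their differentials are independent at a point $\xi$, and that their level set through $\xi$ is one orbit $G_{\mathbb C}/H_{\mathbb C}$. Let $(t'(y),g_y)$ be a one-parameter group of flavor and gauge transformations that fixes $\xi$ and commutes with $H$.

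**Lemma 3.** *Expand $I/\prod_j\Gamma(t^{d_j})$ in $p,q$ and the fugacities of $V/V'$. The coefficients are polynomials in $t'$. At $t'=t'(y)$ the series is the index of the $H$ theory with matter $V/V'$, with fugacities multiplied by the eigenvalues of $g_y$.*

*Proof.* With $\hat\Gamma(y)=(1-y)\Gamma(y)$ we have

$$I=\int_Gdg\,\frac{\det_V\Gamma(tg)}{\det_{\mathfrak g}\hat\Gamma(g)}.$$

At each order, the integrand is $1/\det_{V'}(1-t'g)$ times a finite combination of characters $\chi_E$, with coefficients polynomial in $t'$. Since the sequence is regular,

$$\prod_j(1-t^{d_j})\int_Gdg\,\frac{\chi_E(g)}{\det_{V'}(1-t'g)}$$

is the graded character of $\mathrm{Hom}_G(\mathbb C[V']/(M_j),E)$. Moreover $\mathbb C[V']/(M_j)$ is the associated graded ring of $\mathbb C[G_{\mathbb C}/H_{\mathbb C}]$. By Frobenius reciprocity the character is a polynomial, and its value at $t'(y)$ is $\mathrm{Tr}(g_y|E^H)=\int_Hdh\,\chi_E(g_yh)$.

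The element $t'(y)g_yh$ fixes $\xi$. On the tangent space to the orbit it acts as $g_yh$ acts on $\mathfrak g/\mathrm{Lie}\,H$, and these factors cancel the broken vector multiplets. On the normal space its eigenvalues are $t^{d_j}$, which supply $\prod_j\hat\Gamma(t^{d_j})$. ∎

**Corollary.** *Assume (Z1) and (Z2), and let the Higgsed theory have index $\Gamma[f_H]$, singlets included. Let $f$ be in the box, and suppose that the remainder $f-\sum_j t^{d_j}-f_H$ is $*$-invariant at $t'=t'(y)$. Then $\delta=\mathcal F-f+f^*$ is a polynomial in the box, satisfies $\delta^*=-\delta$, and vanishes at $t'=t'(y)$.*

*Proof.* The vanishing is Lemma 3. The monomials of $\mathcal F''$ stay distinct after restriction, and they must cancel the restriction of a $*$-odd polynomial in the box. So $\mathcal F''$ is itself such a polynomial. ∎

## 3 Reduction to 3d of the $Spin(N)$ theories with spinors

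We first determine the 4d indices and then take their 3d limits.

### The confined spectra in 4d

Take $N\ge7$, with $n_v$ vectors and with spinors of total index $\mu_{sp}$. A vector has index $2$, and a spinor of dimension $4\mu_i$ has index $\mu_i$. With $\gamma=(1,1,0,\dots)$, condition (Z1) reads $2n_v+\mu_{sp}=2N-2$. For $N\ne8$ and $x=(a,-a,x')$, condition (Z2) reads

$$2n_va^2+\tfrac14\mu_{sp}|x'|^2\le2(N-4)a^2+4|x'|^2 .$$

This is equivalent to $6\le\mu_{sp}\le16$. For $N=8$, (Z2) says that each of $\mathbf 8_v,\mathbf 8_s,\mathbf 8_c$ occurs at most four times.

Up to outer automorphisms, the solutions are exactly the 25 theories of [1]. The 15 with even $N$ appear in Table 1. For odd $N$, the numbers of spinors and vectors are as follows.

* $N=7$: $(3,3),\ (4,2),\ (5,1),\ (6,0)$.
* $N=9$: $(2,4),\ (3,2),\ (4,0)$.
* $N=11$: $(1,6),\ (2,2)$.
* $N=13$: $(1,4)$.

When writing spectra we use $t$, $s$ and $c$ for the fugacities of the vectors and of the two kinds of spinor. The symbols $e_j$ and $h_j$ denote elementary and complete symmetric polynomials, in $t$ unless another argument is shown, and $S_\lambda$ is a Schur polynomial in $s$. For two spinors we put $a=e_1(s)$, $b=h_2(s)$ and $d=e_2(s)$, with bars for $c$.

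For even $N$, the character of the confined spectrum is

$$f=h_2+B+X. \tag{3.1}$$

The term $B$ counts the spinor bilinears. With $E_j=\sum_{i\equiv N/2+j\ (\mathrm{mod}\ 4)}e_i$,

$$B=[h_2(s)+h_2(c)]E_0+[e_2(s)+e_2(c)]E_2+e_1(s)e_1(c)(E_1+E_3).$$

The term $X$ is given in Table 1. The last two columns are used in the proof. They refer to the fugacities left after Higgsing, and $Y=y^2+y^{-2}$.

| $N$ | $(n_s,n_c,n_v)$ | $X$ | flows to | remainder |
|---|---|---|---|---|
| 8 | (2,1,4) | $0$ | (3,3,2) | $0$ |
| 8 | (4,0,3) | $e_4(s)h_2$ | (4,4,1) | $e_4(s)(1+Yt+t^2)$ |
| 8 | (3,1,3) | $e_3(s)c\,e_1$ | (4,4,1) | $e_3(s)ct$ |
| 8 | (2,2,3) | $d\bar d(1+e_2)$ | (4,4,1) | $d\bar dYt$ |
| 10 | (2,0,5) | $d^2(1+e_4)$ | (2,2,3) | $d^2Ye_3$ |
| 10 | (1,1,5) | $s^2c^2(1+e_4)$ | (2,2,3) | $s^2c^2Ye_3$ |
| 10 | (3,0,3) | $S_{22}+S_{211}e_2$ | (3,3,1) | $0$ |
| 10 | (2,1,3) | $d^2+bc^2+adc(e_1+e_3)+dc^2e_2$ | (3,3,1) | $0$ |
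| 10 | (4,0,1) | $S_{22}+t\,e_4(s)h_2(s)$ | $G_2$ | $ts_3s_4h_2(s_3,s_4)$ |
| 10 | (3,1,1) | $S_{22}+tcS_{21}+c^2h_2(s)+c\,e_3(s)[h_2(s)+tc\,e_1(s)+t^2c^2]$ | $G_2$ | $s_3c(s_3^2+ts_3c+t^2c^2)$ |
| 10 | (2,2,1) | $(1+d\bar d)(d^2+\bar d^2)+b\bar b+ta\bar a(d+\bar d)+d\bar d(t^2+B)$ | $G_2$ | $\bar d(\bar d^2+t\bar b+t^2)$ |
| 12 | (1,0,7) | $s^4(1+e_6)$ | (1,1,5) | $s^4Ye_5$ |
| 12 | (2,0,3) | $h_4(s)+db\,e_2+d^2B+(d^2+d^4)h_2$ | (2,2,1) | $d^4(1+Yt+t^2)$ |
| 12 | (1,1,3) | $s^4+c^4+sc(s^2+c^2)(e_1+e_3)+s^2c^2(1+e_1^2+B)+s^4c^4(1+e_2)$ | (2,2,1) | $s^4c^4Yt$ |
| 14 | (1,0,5) | $s^4(h_2+e_4+B)+s^8(1+e_4)$ | (1,1,3) | $s^8Ye_3$ |

*Table 1. Composites of degree at least four in the spinors.*

Each theory with odd $N$ arises from a row of the table, or from a triality image of a row, by Higgsing one vector. Its spectrum, including some massive fields, is

$$f_N=f_{N+1}\big|_{t_1=1}-1-\sum_{j>1}t_j. \tag{3.2}$$

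### The superconformal index

**Theorem 2.** *For all 25 theories, $I=\Gamma[f]$, with $f$ given by (3.1) or (3.2).*

We use three published inputs.

1. For $Spin(6)=SU(4)$, the identity $I=\Gamma[h_2+B+X]$ holds with $X=0$ for $(3,3,2)$, and with $X=e_4(s)+e_4(c)$ for $(4,4,1)$ [5, 6, 9].
2. For $G_2$ with five $\mathbf 7$'s, $I=\Gamma[h_2+e_3+e_4]$ [11].
3. The following sets of spinors have polynomial rings of invariants [20], with generators of the characters shown.
   * $Spin(8)$: $h_2(s)$ for $(4,0)$; $\ h_2(s)+c^2$ for $(3,1)$; $\ b+\bar b+d\bar d$ for $(2,2)$.
   * $Spin(10)$: $S_{22}$ for $(3,0)$; $\ ac+d^2+bc^2$ for $(2,1)$.
   * $Spin(12)$: $d+h_4(s)+d^3$ for $(2,0)$; $\ s^4+c^4+s^2c^2+s^4c^4$ for $(1,1)$.

*Proof.* We go down the table and show that $\delta=0$ in each row. Note that all $\mu_i\ge2$. Setting $p$, $q$ and some fugacities to zero therefore turns $I$ into the Hilbert series of the invariants of the remaining fields.

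*Rows with $n_v\ge3$.* Apply Lemma 3 to two vectors and their three scalar products, choosing two null vectors with nonzero product. The level set is $Spin(N)/Spin(N-2)$. The two fugacities become $y^{\pm2}$, and the new spinor fugacities are $(ys,c/y)$ and $(s/y,yc)$. The symmetric polynomials restrict as

$$h_2\to h_2+Ye_1+(Y^2-1),\qquad e_j\to e_j+Ye_{j-1}+e_{j-2}. \tag{3.3}$$

In $h_2$, the term $Ye_1$ counts the new singlets and $Y^2-1$ counts the three scalar products. By (3.3), $B$ restricts to the $B$ of the smaller theory. Likewise $X$ restricts to the smaller $X$ plus the listed remainder, which is $*$-invariant. For the target $(3,3,1)$ we use the triality image of $(3,1,3)$, which has

$$X=e_2(s)e_2(c)+t[e_3(s)e_1(c)+e_1(s)e_3(c)].$$

By the Corollary and permutation symmetry, $\delta$ is divisible by $\prod_{i<j}(1-t_it_j)$. This product has degree $n_v-1$ in each $t_i$, while $\delta$ has degree at most $2$. So $\delta=0$ for $n_v\ge4$. For $n_v=3$ the quotient is independent of $t$, and it vanishes at $t=0$ by input 3.

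*Rows with $n_v=1$.* Under $SU(2)\times G_2\subset Spin(3)\times Spin(7)$,

$$\mathbf{16},\ \overline{\mathbf{16}}\to(\mathbf 2,\mathbf 7+\mathbf 1),\qquad\mathbf{10}\to(\mathbf 1,\mathbf 7)+(\mathbf 3,\mathbf 1).$$

Let $\xi$ be a pair of spinors spanning $(\mathbf 2,\mathbf 1)$. Their vector bilinears span $(\mathbf 3,\mathbf 1)$. The stabilizer thus lies in $Spin(7)$ and fixes a non-null spinor, so it is $G_2$.

Two $\mathbf{16}$'s have one irreducible quartic invariant, and the locus where it is nonzero is a single orbit of $Spin(10)\times GL(2)$ [21]. Every $Spin(10)$ orbit in this locus therefore has dimension $31$. A nonzero level set is irreducible of the same dimension, so it is one orbit, and Lemma 3 applies with $(s_1,s_2)=(y,1/y)$.

Let $\bar a,\bar b,\bar d$ refer to the other two spinors, whatever their chirality. Input 2, the singlets and the quartic invariant add up to

$$1+\bar d+\bar d^2+b\bar b+(1+\bar d)a\bar a+t\,[\,b+\bar b+b\bar d+(1+\bar d)a\bar a\,]+t^2 .$$

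In each of the three rows, $f$ restricts to this expression plus the listed $*$-invariant remainder. Both $I$ and $f$ are invariant under the center, $(s,c,t)\to(is,-ic,-t)$. Hence $\delta$ is divisible by $1-s_i^2s_j^2$ for every pair of spinors of equal chirality, and similarly for $c$. Its degree in each spinor fugacity is at most $4$.

* For $(4,0,1)$ these factors have degree $6$ in each $s_i$, so $\delta=0$.
* For $(3,1,1)$ they have degree $4$, so it is enough to set $s=0$. The remaining fields are contained in $(2,1,3)$, which is already proved. Both rows give $t^2+tc^2$, so $\delta=0$.
* For $(2,2,1)$, the same comparison at $c_2=0$ shows that $\delta$ is divisible by $c_2$, and hence by $d\bar d$. Then $\delta^*=-\delta$ leaves only $\delta=C(1-t^2)\,d\bar d(1-d^2)(1-\bar d^2)$. Since $\mathbf{16}\otimes\mathbf{16}=\mathbf{10}+\mathbf{120}+\mathbf{126}$, there are three invariants of weight $s_1s_2c_1c_2$. Two are products of mesons, so this monomial has coefficient $1$ in $\mathcal F$. It also has coefficient $1$ in $f-f^*$, so $C=0$.

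*Odd $N$.* Lemma 3 for one vector, with level set $Spin(N+1)/Spin(N)$, gives (3.2). ∎

### Reduction to 3d

Take $\omega_1,\omega_2$ on the positive imaginary axis with $\omega_1\omega_2=-1$, and put $\omega=(\omega_1+\omega_2)/2$. The $u_i$ now denote complexified real masses, with R-charges $R_i=\mathrm{Im}\,u_i/|\omega|$. In terms of the hyperbolic gamma function $\Gamma_h$ of [17], the squashed sphere partition function is

$$Z_V(u)=\frac1{|W|}\int_{\mathfrak h}dx\,\frac{\prod_i\prod_{w\in V_i}\Gamma_h(u_i+(w,x))}{\prod_\alpha\Gamma_h((\alpha,x))}.$$

On the circle, the $\eta Y$ superpotential imposes $\mu\cdot u=2\omega$.

In [4] this constraint is removed by giving opposite large masses to two fields of index $1$. The present theories have no such fields. Instead we place a single field $V_J$ of index $2$ at the mirror point of the circle [22], which reverses the sign of its fugacity. Write $f=\sum n_mt^m$, with $t$ again standing for all the fugacities.

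**Theorem 3.** *Consider any theory of Theorem 2, with $\mu\cdot u=2\omega$ and $0<R_i<1$. Then*

$$Z_V(u)=\prod_m\Gamma_h(m\cdot u)^{n_m}. \tag{3.4}$$

*If $\mu_J=2$ and the R-charges of the other fields are small enough, then also*

$$Z_{V/V_J}(u)=\prod_{m:\ m_J\ \mathrm{even}}\Gamma_h(m\cdot u)^{n_m}. \tag{3.5}$$

Both identities extend to other masses by analytic continuation. The left side of (3.5) does not contain $u_J$. The constraint merely defines $2u_J=2\omega-\sum_{i\ne J}\mu_iu_i$, so the other masses are free, and (3.5) describes a pure 3d theory. Factors with $m_J=0$ are mesons and baryons, and factors with $m_J=2$ have the charges of monopoles. Every theory except $Spin(9)$ with four spinors has a field of index $2$.

For example, the row $(4,0,3)$ gives 3d $Spin(8)$ with four spinors and two vectors. The monomials $t_3^2$ and $e_4(s)t_3^2$ have R-charges $2-8R_s-4R_v$ and $2-4R_s-4R_v$. Up to triality, these are the two Coulomb branch operators found in [14].

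### The partition function

The proof needs a positivity bound and the matching of anomalies.

**Lemma 4.** *For $R_i\ge0$ with $\sum\mu_iR_i=2$, and $x\ne0$,*

$$\Delta(x)=\tfrac12\sum_i(1-R_i)\sum_{w\in V_i}|(w,x)|-\sum_{\alpha>0}|(\alpha,x)|>0 .$$

*Proof.* Take $x_1\ge\dots\ge x_{r-1}\ge|x_r|$. Let $\varkappa$ be $\mu_{sp}/2$ plus the sum of the R-charges of the vectors, so that $3\le\varkappa\le9$. The vectors and the roots together contribute $\sum_j(2j-1-\varkappa)|x_j|$. The spinors contribute $2(\varkappa-1)$ times an average of $|\sum\epsilon_jx_j|$ over their weights $\epsilon/2$.

Multiplying $\sum\epsilon_jx_j$ by $\epsilon_1$ shows that this average is at least $x_1$. For $N\ne8$, multiplying by $\mathrm{sign}(\epsilon_1+\epsilon_2+\epsilon_3)$ shows that it is at least $(x_1+x_2+x_3)/2$. We obtain two lower bounds for $\Delta$ that are linear in the $|x_j|$. The sums of their first $k$ coefficients are

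$$k^2-2-(k-2)\varkappa\qquad\text{and}\qquad k(k-\varkappa)+\min(k,3)(\varkappa-1).$$

By summation by parts, it suffices to find a bound for which all these sums are positive.

For $N=8$, use triality to arrange $n_v\ge3$. Then $\varkappa\le5$, and the first bound works. For $N\ne8$, the second expression is positive for $k\ge2$ and zero at $k=1$, where the first is positive. A convex combination works. ∎

With $\omega=\mu\cdot u/2$, the 't Hooft conditions are

$$\omega^j\dim G+\sum_i\dim V_i\,(u_i-\omega)^j=\sum_mn_m(m\cdot u-\omega)^j,\qquad j=1,3. \tag{3.6}$$

They were verified in [1]. They also follow from the $SU(4)$ and $G_2$ cases, because the difference of the two sides is preserved by Higgsing and so vanishes on each Higgs hyperplane. This settles $j=1$, and it settles $j=3$ when there are more than three hyperplanes. For $n_v=3$ one value remains to be checked. At zero spinor masses and vector masses $\omega/3$, both sides are $\omega^3$ times $-\frac{100}9,-\frac{107}9,-\frac{26}3$ for $N=8,10,12$. For $(3,1,1)$ and $(2,2,1)$ it suffices to take equal spinor masses, where both sides agree with those of $(4,0,1)$.

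*Proof of Theorem 3.* Set $p=\mathbf e(\varepsilon\omega_1)$, $q=\mathbf e(\varepsilon\omega_2)$ and $t_i=\mathbf e(\varepsilon u_i)$. For (3.5), replace $t_J$ by $-t_J$, which preserves $t^\mu=pq$. We use the following estimates from section 2 of [17], together with the modular transformation of the Dedekind eta function. As $\varepsilon\to0^+$,

$$\Gamma(\mathbf e(\varepsilon y))\sim\mathbf e\Big(\frac{y-\omega}{12\varepsilon}\Big)\Gamma_h(y),\qquad\Gamma(-\mathbf e(\varepsilon y))\sim\mathbf e\Big(-\frac{y-\omega}{24\varepsilon}\Big),$$

$$(p;p)_\infty(q;q)_\infty\sim\frac1\varepsilon\,\mathbf e\Big(\frac\omega{12\varepsilon}\Big).$$

Moreover, let $\chi(\zeta)=\{\zeta\}(1-\{\zeta\})$, where $\{\zeta\}$ is the fractional part. Uniformly in real $\zeta$,

$$|\Gamma(\mathbf e(\zeta+\varepsilon u_i))|\le Ce^{-\pi|\omega|(1-R_i)(\chi(\zeta)-1/6)/\varepsilon},\qquad|\Gamma(\mathbf e(\zeta))|^{-1}\le Ce^{\pi|\omega|(\chi(\zeta)-1/6)/\varepsilon}.$$

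Integrate (2.1) over the fundamental domain on which all $|(\alpha,x)|\le1$, and rescale $x\to\varepsilon x$. After the $x$-independent exponentials are removed, the integrand converges pointwise to that of $Z_V$ or $Z_{V/V_J}$.

To dominate it, use $\chi(\zeta)\ge|\zeta|-\zeta^2$, which is an equality for $|\zeta|\le1$ and hence for the roots. For the field at the mirror point, use $\chi(\frac12+\zeta)\ge\frac14-\zeta^2$. The quadratic terms cancel because $\sum(1-R_i)\mu_i=2h^\vee$. The integrand is therefore bounded by $Ce^{-2\pi|\omega|\Delta(x)}$, which is integrable by Lemma 4.

In the case (3.5), the term $i=J$ is absent from this $\Delta$. That term vanishes at $R_J=1$, $R_{i\ne J}=0$, where Lemma 4 still holds. By continuity the bound is integrable for small $R_{i\neq J}$. Dominated convergence thus applies in both cases.

It remains to compare the removed exponentials with those of $\Gamma[f]$. For (3.4) they agree by (3.6) with $j=1$. For (3.5) we need this equality separately for the terms that are even and odd under $t_J\to-t_J$. Apply $\partial^2/\partial u_J^2$ to (3.6) with $j=3$. The derivative of each linear form is $\pm1$ for an even term and $0$ for an odd one. This gives the equality of the even parts, and the odd parts follow by subtraction. ∎

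## 4 The three-index case

The last theory is $SU(6)$ with a $\mathbf{20}$ and four flavors. We call the fugacities $a$, $s_1,\dots,s_4$ and $c_1,\dots,c_4$, with $a^6e_4(s)e_4(c)=pq$. The spectrum of [1] is

$$f=(1+a^2)e_1(s)e_1(c)+(a+a^3)[e_3(s)+e_3(c)]+a^4 .$$

**Theorem 4.** *For this theory $I=\Gamma[f]$, and (3.4) holds for $0<R_i<1$. For small positive R-charges, the pure 3d theory with a $\mathbf{20}$ and three flavors satisfies (3.5), with the product taken over the monomials that are even under $(s_4,c_4)\to(-s_4,-c_4)$.*

### The index in 4d

Here $\gamma=(1,0,0,0,0,-1)$. The flavors contribute $4\gamma$ to $\sum_{\mathcal Z}w$ and the tensor contributes $3\gamma$, so (Z1) holds. A vector orthogonal to $\gamma$ has the form

$$x=(x_0,\ x'_1-\tfrac{x_0}2,\dots,x'_4-\tfrac{x_0}2,\ x_0),\qquad\sum x'_j=0 .$$

Condition (Z2) becomes $8x_0^2+2|x'|^2\le18x_0^2+2|x'|^2$, which is true.

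Apply Lemma 3 to one flavor, with $s_4=y^5$ and $c_4=y^{-5}$. The result is $SU(5)$ with $\mathbf{10}+\overline{\mathbf{10}}$ of fugacities $ay^{\mp3}$, three flavors of fugacities $ys$ and $c/y$, and singlets $y^{-5}e_1(s)+y^5e_1(c)$. By [5, 6, 9], the index of this $SU(5)$ theory without the singlets is $\Gamma[f_5]$, where

$$\begin{aligned}f_5={}&(1+a^2)e_1(s)e_1(c)+(a+a^3)[y^5e_2(s)+y^{-5}e_2(c)]\\&+a^2[y^{-5}e_1(s)+y^5e_1(c)]+a[e_3(s)+e_3(c)]+a^2+a^4 .\end{aligned}$$

The remainder is $a^3[e_3(s)+e_3(c)]$, which is $*$-invariant. So $\delta$ is divisible by $\prod_{i,j}(1-s_ic_j)$. Since $\delta$ has degree at most one in each $s_i$, it vanishes. The same sixteen hyperplanes give (3.6).

### Reduction to 3d

Order $x_1\ge\dots\ge x_6$ and put $D_j=x_j-x_{7-j}$. Then

$$\sum_j|x_j|\ge D_1+D_2+D_3,\qquad\sum_{\alpha>0}|(\alpha,x)|=5D_1+3D_2+D_3 .$$

The ten values $x_1+x_j+x_k$ add up to $6x_1$, and similarly for $x_6$. Hence $\frac12\sum_{w\in\mathbf{20}}|(w,x)|\ge3D_1$. Let $R\in[0,2]$ be the sum of the R-charges of the eight quarks. For $x\neq0$ we find

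$$\Delta\ge D_1+(1-\tfrac R2)D_2+(3-\tfrac R2)D_3>0 .$$

This replaces Lemma 4, and the proof of Theorem 3 goes through.

For the pure 3d limit, place both $s_4$ and $c_4$ at the mirror point, with equal R-charges close to $1$. To match the exponentials, differentiate the cubic anomaly twice along the difference of their masses. This selects the odd terms and completes the proof of Theorem 4. ∎

The surviving monomials $s_4c_4$ and $a^2s_4c_4$ have the charges of the bare monopole and of the monopole dressed by two tensors.

## 5 Conclusions

We proved the index identities of the 25 s-confining $Spin(N)$ theories and of $SU(6)$ with a three-index tensor. Together with [5, 6, 9, 11], this covers the whole classification of [1]. We also evaluated the squashed sphere partition functions of these 26 theories on the circle, and of the pure 3d theories reached through the mirror point. For $Spin(N)$, the zero mode conditions behind the proof select exactly the theories that [1] found by following flat directions.

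These results are identities between integrals. They are exact tests of the dualities, and they do not determine the confining superpotentials. We have not given a brane construction like that of [4]. Some of the 3d theories in [14], such as $Spin(10)$ with six vectors and one spinor, do not descend in this way from an s-confining parent and are not covered. It would also be interesting to study $\Theta/\mathcal R$ when its dimension exceeds one, as a route to the dualities with spinors that have a nontrivial magnetic gauge group.
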